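\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor={blue},citecolor={blue},urlcolor={blue}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqe}{\mathbb{F}_{q^e}}

\title[Permutation binomials $x^r(x^{q-1}+a)$: a short proof]{A short proof of the characterization of permutation binomials $x^r(x^{q-1}+a)$ over $\mathbb F_{q^e}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Permutation binomial, finite field, power sum, tiling by intervals}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the characterization of the binomials $x^r(x^{q-1}+a)$ that permute $\mathbb F_{q^e}$. It was obtained by Masuda, Rubio, and Santiago in small degrees, and recently by Fan and by Ni, Pang, Yu, and Yuan in general. We attach to $r$ intervals of lengths $q,q^2,\dots,q^{e-1}$ and show that, for a permutation binomial, they tile the nonzero residues modulo $(q^e-1)/(q-1)$. The argument is the same for all prime powers $q$ and all $e\geq 2$.
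\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $q$ be a power of a prime $p$, and write $\fq$ for the field with $q$ elements. A polynomial over a finite field is called a {\it permutation polynomial} when it takes every value in that field exactly once. For monomials this property is decided by a greatest common divisor. No comparable test is known for binomials, which are therefore studied one family at a time; see the survey~\cite{HouSurvey}.

The family considered here is
$$f(x)=x^r(x^{q-1}+a)\in\fqe[x],\qquad e\geq 2,\quad r\geq 1,\quad a\neq 0.$$
We keep this notation throughout, and we set $\ell_k=(q^k-1)/(q-1)$ for $k\geq 0$ and $\ell=\ell_e$. Hou~\cite{Hou} settled the case $e=2$, and Liu~\cite{Liu} treated $e=3$ for odd $q$ and $r\leq\ell$. Masuda, Rubio, and Santiago went up to $e=6$ by a case analysis based on Hermite's criterion and Lucas' Theorem.

\begin{theorem}[{\cite[Theorem 1.3]{MRS}}]\label{small}
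Suppose that $e\in\{2,3,4\}$, or that $e\in\{5,6\}$ and $q$ is an odd prime. Then $f(x)$ permutes $\fqe$ exactly when $(-a)^\ell\neq 1$, $\gcd(r,q-1)=1$, and the least nonnegative residue of $r$ modulo $\ell$ lies in
\begin{enumerate}[\normalfont(i)]
\item $\{1,\ \ell-q\}$, if $e\neq 5$;
\item $\{1,\ \ell-q,\ q^3+1,\ q^4+q^2+1\}$, if $e=5$.
\end{enumerate}
\end{theorem}

They conjectured that, for all $q$ and $e$, every permutation in the family is a linearized binomial composed with a monomial~\cite[Conjecture 1.5]{MRS}. Two proofs of the conjecture appeared in September 2026. Both establish the following statement, which contains Theorem~\ref{small}.

\begin{theorem}[{\cite[Theorem 1.1]{Fan}, \cite[Theorem 1.1]{NPYY}}]\label{main}
For every prime power $q$ and every $e\geq 2$, the binomial $f(x)$ permutes $\fqe$ if and only if $(-a)^\ell\neq 1$, $\gcd(r,q-1)=1$, and $r\ell_h\equiv 1\pmod{\ell}$ for some $h$ with $1\leq h<e$ and $\gcd(h,e)=1$.
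\end{theorem}

The difficulty lies in the necessity of the congruence. Let $u_k$ be the least nonnegative residue of $r\ell_k$ modulo $\ell$, so that the task is to find $h$ with $u_h=1$. Fan~\cite{Fan} determines the base-$q$ digits of $u_1$ one at a time, using Farey sequences and mechanical words, with a separate argument in characteristic $2$. He then orders the cyclic rotations of the resulting word. Ni, Pang, Yu, and Yuan~\cite{NPYY} lift Hermite's criterion to Galois rings and prove, in our notation, that $u_k\equiv 1\pmod q$ for $1\leq k<e$. To do so they attach several auxiliary parameters to a failing index, exclude that index under two extra hypotheses, and verify each hypothesis for the last failing index by a further argument. They also finish by studying cyclic shifts of a word of digits.

In this paper we prove Theorem~\ref{main}, and hence Theorem~\ref{small}, without determining the digits of $r$. We show that if $f(x)$ permutes $\fqe$, then the intervals
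\begin{equation}\label{intervals}
I_k=\{u_k,\ u_k+1,\ \dots,\ u_k+q^k-1\},\qquad 1\leq k<e,
\end{equation}
are pairwise disjoint subsets of $\{1,\dots,\ell-1\}$. Their lengths add up to $\ell-1$, so one of them begins at $1$. For instance, when $q=3$, $e=5$, and $r=149$, we have $\ell=121$ and
$$I_3=\{1,\dots,27\},\quad I_1=\{28,29,30\},\quad I_4=\{31,\dots,111\},\quad I_2=\{112,\dots,120\}.$$

The closest earlier work is~\cite{NPYY}. The two tools in Section~\ref{prelim} and Proposition~\ref{range} appear there, as does the idea of proving $u_k\equiv 1\pmod q$ by isolating one term of a lifted power sum. We reprove everything that we use. Our contribution is the tiling argument of Proposition~\ref{disjoint}, together with the observation that it supplies exactly the hypothesis under which the power sum with exponent $q^e-q^k$ is easy to analyze (Proposition~\ref{residue}). These two propositions take the place of Sections 4 and 5 of~\cite{NPYY}, and of the necessity argument in Sections 3 to 5 of~\cite{Fan}. The picture of gaps with lengths in geometric progression filling a circle is familiar from Sturmian orbits~\cite{BS}, although we need no result from that theory.

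Section~\ref{prelim} contains a necessary condition for permutations and the valuations of some binomial coefficients. Section~\ref{exist} recalls the known construction. The core of the proof is Section~\ref{nonexist}, and in Section~\ref{char} we deduce the two theorems.

\section{Preliminaries}\label{prelim}

Write $q=p^m$. Let $T$ be the group of $(q^e-1)$th roots of unity in an algebraic closure of $\mathbb Q_p$, and let $R=\mathbb Z_p[T]$. We use the standard fact that $R$ is a discrete valuation ring with maximal ideal $pR$ and residue field $\fqe$, and that reduction modulo $p$ maps $T$ bijectively onto $\fqe^*$; see~\cite[Chapter IV, \S4]{Serre}. Let $\nu$ be the valuation with $\nu(p)=1$, and let $b\in T$ be the element that reduces to $a$.

For a positive multiple $N$ of $q-1$, put
$$S_N=\left\{A\in\mathbb Z\colon 0\leq A\leq N \text{ and } A\equiv -\frac{rN}{q-1}\pmod{\ell}\right\}.$$
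Modulo $p$, the next condition is part of the criterion of Masuda, Panario, and Wang~\cite{MPW}. The sharper modulus is taken from~\cite[Proposition 3.2]{NPYY}.

\begin{prop}\label{criterion}
Suppose that $f(x)$ permutes $\fqe$. If $0<N<q^e-1$ and $q-1\mid N$, then
\begin{equation}\label{sum}
\sum_{A\in S_N}\binom{N}{A}b^{N-A}\equiv 0\pmod{p^{\nu(N)+1}}.
\end{equation}
\end{prop}

\begin{proof}
Since $f(0)=0$, there is a permutation $\pi$ of $T$ such that $t^r(t^{q-1}+b)\equiv\pi(t)\pmod p$ for all $t\in T$. By the binomial theorem, $y\equiv z\pmod{p^i}$ with $i\geq 1$ implies $y^p\equiv z^p\pmod{p^{i+1}}$. Raising to the $N$th power and summing over $T$ therefore gives
$$\sum_{A=0}^N\binom NA b^{N-A}\sum_{t\in T}t^{rN+(q-1)A}\equiv\sum_{t\in T}t^N\pmod{p^{\nu(N)+1}}.$$
The sum $\sum_{t\in T}t^i$ equals the unit $q^e-1$ if $q^e-1\mid i$, and it is zero otherwise. So the right side vanishes, and the terms that remain on the left are those with $A\in S_N$.
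\end{proof}

We apply this only with $N=q^k-1$ and $N=q^e-q^k$. The following lemma gives the valuations of the terms in both cases. Part (ii) is a form of~\cite[Lemma 2.1]{NPYY}.

\begin{lemma}\label{binom}
Let $1\leq k<e$.
\begin{enumerate}[\normalfont(i)]
\item If $N=q^k-1$ and $0\leq A\leq N$, then $\nu\binom NA=0$.
\item If $N=q^e-q^k$ and $1\leq A\leq N$, then $\nu\binom NA=\nu(N)-\nu(A)+\nu\left(\lceil A/q^k\rceil\right)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every factor of $\binom NA=\prod_{i=1}^A(q^k-i)/i$ has valuation zero.

(ii) Write
$$\binom NA=\frac NA\prod_{i=1}^{A-1}\frac{N-i}{i}.$$
The factors with $q^k\nmid i$ have valuation zero. The others have $i=cq^k$ with $1\leq c<\lceil A/q^k\rceil$, and they equal $(q^{e-k}-c-1)/c$. Since $c+1<q^{e-k}$, such a factor has valuation $\nu(c+1)-\nu(c)$. The sum of these differences telescopes to $\nu(\lceil A/q^k\rceil)$.
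\end{proof}

\section{Existence results}\label{exist}

The results of this section are due to Masuda, Rubio, and Santiago~\cite[Section 3]{MRS}. The first is the sufficiency in Theorem~\ref{main}.

\begin{prop}\label{suff}
Suppose that $r\ell_h\equiv 1\pmod\ell$ for some $h\geq 1$, and let $L(x)=x^{q^h}+ax$. Then $f(x)\equiv L(x^r)\pmod{x^{q^e}-x}$. If moreover $(-a)^\ell\neq 1$ and $\gcd(r,q-1)=1$, then $f(x)$ permutes $\fqe$.
\end{prop}

\begin{proof}
Multiplying the congruence by $q-1$ gives $rq^h\equiv r+q-1\pmod{q^e-1}$, which proves the first claim. Under the additional hypotheses, $r$ is coprime to both $\ell$ and $q-1$, so $x^r$ permutes $\fqe$. The additive map $L$ is also a bijection, because a root $z\in\fqe^*$ would give $(-a)^\ell=z^{(q^h-1)\ell}=1$.
\end{proof}

The congruence on $r$ can be solved explicitly.

\begin{lemma}\label{solve}
Let $1\leq h<e$. Then $r\ell_h\equiv 1\pmod\ell$ if and only if $\gcd(h,e)=1$ and $r\equiv\sum_{i=0}^{k-1}q^{hi}\pmod\ell$, where $k$ is the least positive inverse of $h$ modulo $e$.
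\end{lemma}

\begin{proof}
Since $\ell_{\gcd(h,e)}$ divides both $\ell_h$ and $\ell$, the number $\ell_h$ is not invertible modulo $\ell$ when $\gcd(h,e)>1$. When $hk\equiv 1\pmod e$, we have $\ell\mid\ell_{hk-1}$, so
$$\ell_h\sum_{i=0}^{k-1}q^{hi}=\ell_{hk}=1+q\ell_{hk-1}\equiv 1\pmod\ell.$$
Thus the stated sum is the inverse of $\ell_h$ modulo $\ell$.
\end{proof}

\section{Nonexistence results}\label{nonexist}

Recall that $u_k\equiv r\ell_k\pmod\ell$ and $0\leq u_k<\ell$. We prove three restrictions on the intervals~\eqref{intervals}. The first one, which is contained in~\cite[Lemma 3.3]{NPYY}, places them inside $\{1,\dots,\ell-1\}$.

\begin{prop}\label{range}
Let $1\leq k<e$. If $u_k=0$ or $u_k>\ell-q^k$, then $f(x)$ does not permute $\fqe$.
\end{prop}

\begin{proof}
Take $N=q^k-1$. Then $S_N$ consists of the integers $A\equiv -u_k\pmod\ell$ with $0\leq A<q^k$. There is one such $A$ by hypothesis, and only one because $q^k<\ell$. By Lemma~\ref{binom}(i), the sum in~\eqref{sum} is a unit, so~\eqref{sum} fails.
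\end{proof}

The second restriction comes from the complementary exponent $q^e-q^k$, which was used modulo $p$ in~\cite[Lemma 2.3]{Fan}.

\begin{prop}\label{residue}
Let $1\leq k<e$, and suppose that $u_k\equiv\lambda\pmod{q^{k+1}}$ with $1\leq\lambda\leq\ell_k$. If $u_k\not\equiv 1\pmod q$, then $f(x)$ does not permute $\fqe$.
\end{prop}

\begin{proof}
Assume that $f(x)$ permutes $\fqe$, and take $N=q^e-q^k=(q-1)(\ell-\ell_k)$. The congruence defining $S_N$ is $A\equiv u_k\pmod\ell$. Since $1\leq u_k\leq\ell-q^k$ by Proposition~\ref{range}, the elements of $S_N$ are
$$A_j=u_k+(j-1)\ell,\qquad 1\leq j\leq q-1.$$
From $\ell\equiv q^k+\ell_k\pmod{q^{k+1}}$ we get
$$A_j\equiv (j-1)q^k+\bigl(\lambda+(j-1)\ell_k\bigr)\pmod{q^{k+1}},$$
where $0<\lambda+(j-1)\ell_k\leq(q-1)\ell_k<q^k$. Hence $\lceil A_j/q^k\rceil\equiv j\pmod q$. As $q\nmid j$, Lemma~\ref{binom}(ii) gives
$$\nu\binom{N}{A_j}=\nu(N)-d_j,\qquad\text{where } d_j=\nu(A_j)-\nu(j).$$

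Since $u_k\not\equiv 1\pmod q$, there is an $s\in\{1,\dots,q-1\}$ with $s\equiv 1-u_k\pmod q$. Then $A_j\equiv j-s\pmod q$ for all $j$. In particular,
$$d_s\geq m-\nu(s)>0.$$
For $j\neq s$ we have $\nu(A_j)=\nu(j-s)<m$. So $d_j<m-\nu(s)$ if $\nu(j)\geq\nu(s)$, and $d_j=0$ if $\nu(j)<\nu(s)$. Therefore the term of~\eqref{sum} indexed by $A_s$ has smaller valuation than every other term. The whole sum then has valuation $\nu(N)-d_s<\nu(N)$, contrary to Proposition~\ref{criterion}.
\end{proof}

We now place the intervals one by one, from the longest to the shortest. At each step, counting the points not yet covered yields the hypothesis of Proposition~\ref{residue}.

\begin{prop}\label{disjoint}
If two of the intervals $I_1,\dots,I_{e-1}$ meet, then $f(x)$ does not permute $\fqe$.
\end{prop}

\begin{proof}
Assume that $f(x)$ permutes $\fqe$. By Proposition~\ref{range}, all the intervals lie in $\{1,\dots,\ell-1\}$. We prove by descending induction on $k$ that $I_k,\dots,I_{e-1}$ are pairwise disjoint. This is trivial for $k=e-1$. Suppose that it holds for some $k$ with $2\leq k\leq e-1$. We must show that $I_{k-1}$ misses $I_i$ for $k\leq i\leq e-1$.

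First let $i\leq e-2$. For $1\leq j\leq e-2$ we have $qu_j+r\equiv u_{j+1}\pmod\ell$, so the map $z\mapsto (qz+r)\bmod\ell$ sends $I_j$ into $I_{j+1}$. A common point of $I_{k-1}$ and $I_i$ would thus give a common point of $I_k$ and $I_{i+1}$, which the induction hypothesis excludes.

It remains to treat $i=e-1$. The disjoint intervals $I_k,\dots,I_{e-1}$ leave exactly
$$\ell-(q^k+\cdots+q^{e-1})=\ell_k$$
points of $\{0,\dots,\ell-1\}$ uncovered, and $0$ is one of them. None of $I_{k+1},\dots,I_{e-1}$ contains $u_k$, so each lies entirely on one side of $u_k$. Hence $\{0,\dots,u_k-1\}$ consists of some of these intervals, whose lengths are multiples of $q^{k+1}$, and of $\lambda$ uncovered points, where $1\leq\lambda\leq\ell_k$. Counting its elements gives $u_k\equiv\lambda\pmod{q^{k+1}}$. By Proposition~\ref{residue},
$$u_k=1+qw\quad\text{for some integer } w\geq 0.$$
The inequality $u_k+q^k\leq\ell=1+q\ell_{e-1}$ now reads $w+q^{k-1}\leq\ell_{e-1}=\ell-q^{e-1}$. Moreover, since $q(\ell_{k-1}-\ell_{e-1})=\ell_k-\ell$ and $q^e\equiv 1\pmod\ell$, we have
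$$q(u_{k-1}-u_{e-1})\equiv u_k\equiv q(q^{e-1}+w)\pmod\ell,$$
and we may cancel $q$. Thus, for $z=u_{k-1}+t$ with $0\leq t<q^{k-1}$,
$$z-u_{e-1}\equiv q^{e-1}+w+t\pmod\ell\qquad\text{and}\qquad q^{e-1}\leq q^{e-1}+w+t<\ell.$$
On the other hand, every $z\in I_{e-1}$ satisfies $0\leq z-u_{e-1}<q^{e-1}$. So $I_{k-1}$ misses $I_{e-1}$, and the induction is complete.
\end{proof}

\section{Characterizations}\label{char}

\subsection{Fields \texorpdfstring{$\fqe$}{Fqe}}

\begin{proof}[Proof of Theorem~\ref{main}]
The conditions are sufficient by Proposition~\ref{suff}. Conversely, let $f(x)$ permute $\fqe$. Its only root in $\fqe$ is $0$, so $-a$ is not a $(q-1)$th power, that is, $(-a)^\ell\neq 1$. Since $f(c)=c^rf(1)$ for $c\in\fq^*$, the map $c\mapsto c^r$ is injective on $\fq^*$, that is, $\gcd(r,q-1)=1$.

By Propositions~\ref{range} and~\ref{disjoint}, the intervals $I_1,\dots,I_{e-1}$ are disjoint subsets of $\{1,\dots,\ell-1\}$. They have $q+\cdots+q^{e-1}=\ell-1$ elements in total, so some $I_h$ contains $1$. Then $u_h=1$, which means that $r\ell_h\equiv 1\pmod\ell$. Finally, $\gcd(h,e)=1$ by Lemma~\ref{solve}.
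\end{proof}

In view of Proposition~\ref{suff}, every permutation in the family is the composition of $x^{q^h}+ax$ and $x^r$ for some $h$, and Lemma~\ref{solve} lists the exponents that occur. This recovers Theorem 1.4 and Conjecture 1.5 of~\cite{MRS}.

\subsection{Fields \texorpdfstring{$\mathbb F_{q^2},\dots,\mathbb F_{q^6}$}{Fq2, ..., Fq6}}

\begin{proof}[Proof of Theorem~\ref{small}]
By Theorem~\ref{main}, it is enough to list the residues in Lemma~\ref{solve}, where the exponents of $q$ may be reduced modulo $e$. The value $h=1$ gives $r\equiv 1\pmod\ell$. The value $h=e-1$ has $k=e-1$ and gives $r\equiv 1+\sum_{i=2}^{e-1}q^i=\ell-q\pmod\ell$. For $e\in\{2,3,4,6\}$, no other $h<e$ is coprime to $e$. For $e=5$ there are also $(h,k)=(2,3)$ and $(3,2)$, which give $q^4+q^2+1$ and $q^3+1$, respectively.
\end{proof}

The assumption that $q$ is an odd prime when $e\in\{5,6\}$ was not used, so the lists in Theorem~\ref{small} are valid for every prime power $q$.

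\end{document}
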